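\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HC}{\mathbb{H}_{\mathbb{C}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\wt}{\widetilde}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\qdet}{\operatorname{Qdet}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Conditioning Pfaffian point processes by row expansion]
{Conditional measures for Pfaffian point processes: a proof by row expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bufetov, Cunden and Qiu that a Pfaffian
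point process, conditioned on its configuration in a bounded set, is Pfaffian with
an explicit kernel. This theorem and its companions on Palm measures and
multiplicative functionals all come from expanding a Pfaffian along one row.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Pfaffian point processes}
Fix a metric space $E$ whose bounded subsets are relatively compact, and a Radon
measure $\mu$ on it. Point processes are probability measures on the space
$\Conf(E)$ of locally finite configurations; see \cite{DV}.

Bold letters stand for finite, possibly empty, tuples of points of $E$. We write
$\s\p$ for concatenation, $\s\setminus s$ for the removal of one entry, and $d\s$
for $d\mu^{\otimes n}(\s)$. For a tuple or a configuration $Y$, put
$\Psi_g(Y)=\prod_{y\in Y}g(y)$. A \emph{test function} is a bounded Borel function
with bounded support. Let $X^{[n]}$ be the set of ordered $n$-tuples of distinct
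particles of $X\in\Conf(E)$. The \emph{correlation functions} of a point process are
locally integrable functions $\rho$ such that, for all test functions $u$ on $E^n$,
\begin{equation}\label{corr}
\E N_u=\int_{E^n}u(\s)\rho(\s)\,d\s,
\qquad\text{where } N_u(X)=\sum_{\s\in X^{[n]}}u(\s).
\end{equation}

We realise the complexified quaternions $\HC$ as the $2\times2$ complex matrices,
with the $\C$-linear, order-reversing conjugation
\[
\overline a=Ja^tJ^{-1},\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
Let $|a|$ be the largest modulus of an entry of $a$. A Borel kernel
$K\colon E\times E\to\HC$ is \emph{self-adjoint} if $K(y,x)=\overline{K(x,y)}$, or
equivalently if $(K(x,y)J)^t=-K(y,x)J$. For such a kernel, set
$\rho_K(\emptyset)=1$ and
\[
\rho_K(s_1,\dots,s_n)=\qdet[K(s_i,s_j)]_{i,j=1}^n=\Pf[K(s_i,s_j)J]_{i,j=1}^n .
\]
The second equality, due to Dyson \cite{Dyson70,Dyson72}, may be taken as the
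definition of the quaternion determinant. A point process with correlation functions
$\rho_K$ is called \emph{Pfaffian} and is written $\PP_K$. It has no multiple
points, because $\rho_K(x,x)=0$.

\begin{dfn}
A kernel $K$ is \emph{dominated} if every bounded Borel set $D$ carries a
square-integrable function $w\colon D\to(0,\infty)$ with
\begin{equation}\label{dom}
|K(x,y)|\le w(x)w(y)\qquad\text{for all }x,y\in D.
\end{equation}
\end{dfn}

\begin{ex}\label{ex-tr}
Bufetov, Cunden and Qiu \cite[Section 3]{BCQ} work with kernels of bounded, locally
trace-class operators on $L^2=L^2(E,\mu;\HC)$. These are dominated after an
immaterial change on a null set; see Appendix~\ref{app-tr}.
\end{ex}

\begin{ex}
Locally bounded kernels are dominated. Among them are the $\operatorname{Sine}_4$
kernel, whose operator is unbounded, and the $\operatorname{Sine}_1$ kernel, which
contains $\operatorname{sgn}(x-y)$ and is not locally trace-class.
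\end{ex}

\subsection{Palm measures of Pfaffian point processes}
The reduced Palm measures $\PP^{\p}$ of a process $\PP$ are specified, for
$\rho(\p)\,d\p$-almost every $\p\in E^m$, by requiring
\[
\E\sum_{\p\in X^{[m]}}F(\p,X\setminus\p)
=\int_{E^m}\E_{\PP^{\p}}F(\p,\cdot)\,\rho(\p)\,d\p
\]
for all Borel $F\ge0$. The block matrix $K(\p,\p)=[K(p_i,p_j)]$ has ordinary
determinant $\rho_K(\p)^2$. When $\rho_K(\p)\ne0$ we can therefore form the Schur
complement
\begin{equation}\label{schur}
K^{\p}(x,y)=K(x,y)-K(x,\p)K(\p,\p)^{-1}K(\p,y),
\end{equation}
in which $K(x,\p)$ is a row and $K(\p,y)$ a column. It does not depend on the order
of $\p$, and $K^{\emptyset}=K$. In \cite{BCQ} this kernel is obtained by eliminating
one point at a time and is displayed as a ratio of quaternion determinants; for that
form see Lemma~\ref{lem-palm}. The determinantal prototype of the next statement is
due to Shirai and Takahashi \cite{ST}.

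\begin{thm}[{\cite[Theorem 1.1, Corollary 1.2]{BCQ}}]\label{thm-palm}
Let $\PP_K$ be a Pfaffian point process. For $\rho_K(\p)\,d\p$-almost every
$\p\in E^m$, the Palm measure $\PP_K^{\p}$ is Pfaffian with kernel $K^{\p}$.
\end{thm}

\subsection{Multiplicative functionals}
If $K$ and $L$ are dominated and $f$ is a test function on $E$, the integral
\[
(KfL)(x,y)=\int_E K(x,z)f(z)L(z,y)\,d\mu(z)
\]
converges absolutely at every point, and such products are associative by Fubini's
theorem. The operator $1+fK$ acts on the space $L^2_c$ of functions in $L^2$ with
bounded support. When we call it \emph{invertible} we assert two things: it is a
bijection of $L^2_c$, and it has a bounded inverse on $L^2$ whenever it is itself
bounded on $L^2$ (see Remark~\ref{rmk-unb}). For the kernel of $K(1+fK)^{-1}$ we take
the dominated version $R$ that satisfies $R=K-KfR$ at every point. This fixes its
values on the diagonal.

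The following result extends a theorem of Bufetov \cite{Buf} on determinantal
processes.

\begin{thm}[{cf.\ \cite[Lemma 1.3, Theorem 1.4]{BCQ}}]\label{thm-mult}
Let $\PP_K$ be a Pfaffian point process with dominated kernel. Suppose that $g\ge0$,
that $g-1$ is a test function, and that $\E\Psi_g>0$. Then $1+(g-1)K$ is invertible
and
\[
\frac{\Psi_g\PP_K}{\E\Psi_g}=\PP_{K^g},\qquad
K^g=\sqrt g\,K(1+(g-1)K)^{-1}\sqrt g .
\]
\end{thm}

\subsection{Conditional measures}
For a Borel set $B$, let $\PP(\cdot\,|X,B)$ be the regular conditional distribution
of $X\setminus B$ given $X\cap B$. Our main purpose is to prove the following
theorem which, by Example~\ref{ex-tr}, contains \cite[Theorem 1.5]{BCQ}.

\begin{thm}\label{thm-cond}
Let $\PP_K$ be a Pfaffian point process with dominated kernel, and let $B$ be a
bounded Borel set. For $\PP_K$-almost every $X$, the kernel $K^{X\cap B}$ is defined,
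the operator $1-\chi_BK^{X\cap B}$ is invertible, and
\[
\PP_K(\cdot\,|X,B)=\PP_{K^{[X,B]}},\qquad
K^{[X,B]}=\chi_{E\setminus B}K^{X\cap B}(1-\chi_BK^{X\cap B})^{-1}\chi_{E\setminus B}.
\]
\end{thm}

For determinantal versions see Bufetov, Qiu and Shamov \cite{BQS} and Claeys and
Glesner \cite{CG}. Koshida \cite{Kos} uses fermion algebras to condition Pfaffian
processes associated with projections on a countable set.

The proof in \cite{BCQ} goes through generating functionals. It squares Fredholm
Pfaffians by an identity of Rains \cite{Rains}, factors the resulting regularised
Fredholm determinants, and recovers the sign by an argument with entire functions.
It then quotes a general description of conditional measures in terms of Palm
measures. We need none of these steps, and Theorem~\ref{thm-cond} will not depend on
the other two theorems. We compute the correlation functions by inclusion--exclusion
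and check that they obey the row expansion for the new kernel. The same expansion
supplies the inverse operator.

The ingredients are classical. The recursion \eqref{rec} is Dyson's \cite{Dyson72}.
Lemma~\ref{lem-res} is a quaternion form of the fact that Fredholm's minors are
determinants of the resolvent \cite{Hur}. Its proof adapts Fredholm's use of row
expansion and Hadamard's inequality \cite{Fre}, and the induction given by Feinberg
\cite[Section 2]{Fei} for bounded scalar kernels. The link between Janossy densities
and resolvent kernels was studied by Borodin and Soshnikov \cite{BS} and, for finite
Pfaffian ensembles, by Soshnikov \cite{Sos}.

\section{Correlation kernels of the Palm measures}

Given a self-adjoint kernel $K$, consider the following recursion for a scalar
function $r(\s)$ and a quaternion function $q(x,y;\s)$:
\begin{align}
q(x,y;\s)&=K(x,y)\,r(\s)-\sum_{s\in\s}K(x,s)\,q(s,y;\s\setminus s),\label{rec}\\
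r(x\s)&=q(x,x;\s).\label{diag}
\end{align}
The sum runs over the entries of $\s$. The next lemma restates the row expansion of
a Pfaffian; it is verified in Appendix~\ref{app-q}.

\begin{lem}\label{lem-Q}
The system \eqref{rec}--\eqref{diag} has a solution $(\rho_K,Q_K)$ in which each
kernel $Q_K(\cdot,\cdot;\s)$ is self-adjoint and $Q_K(x,y;\s)=0$ for $x\in\s$.
Under \eqref{dom},
\begin{equation}\label{had}
|Q_K(x,y;\s)|\le(2n+2)^{(n+1)/2}\,w(x)w(y)\Psi_{w^2}(\s),
\qquad x,y\in D,\ \s\in D^n.
\end{equation}
\end{lem}

By induction on the length of $\s$, a solution is determined by $r(\emptyset)$. Hence
\begin{equation}\label{uniq}
\text{every solution of \eqref{rec}--\eqref{diag} has } r=r(\emptyset)\,\rho_K.
\end{equation}
The free variable $x$ enters the right side of \eqref{rec} only through the factors
$K(x,\cdot)$, so a linear operation in $x$ simply replaces the kernel. We use this
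twice, in Lemmas \ref{lem-palm} and \ref{lem-res}.

\begin{lem}\label{lem-palm}
If $\rho_K(\p)\ne0$, then $K^{\p}=Q_K(\cdot,\cdot;\p)/\rho_K(\p)$ and
\begin{equation}\label{sylv}
\rho_K(\s\p)=\rho_K(\p)\,\rho_{K^{\p}}(\s).
\end{equation}
In particular $K^{\p}$ is self-adjoint, and it is dominated if $K$ is.
\end{lem}

\begin{proof}
Write \eqref{rec} for $Q_K(x,y;\s\p)$ and apply to both sides the operation
\[
\phi(x)\mapsto\phi(x)-K(x,\p)K(\p,\p)^{-1}\phi(\p),
\]
where $\phi(\p)$ is the column of values $\phi(p_i)$. The left side vanishes for
$x\in\p$ and so is unchanged. On the right $K$ becomes $K^{\p}$, and the terms with
$s\in\p$ drop out because $K^{\p}(x,s)=0$ for them. Thus $r(\s)=\rho_K(\s\p)$ and
$q(x,y;\s)=Q_K(x,y;\s\p)$ solve \eqref{rec}--\eqref{diag} for the kernel $K^{\p}$.
The case $\s=\emptyset$ is the first formula, and \eqref{uniq} gives \eqref{sylv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-palm}]
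For test functions $v\ge0$ on $E^m$ and $u\ge0$ on $E^n$, the definition of the Palm
measures and \eqref{corr} give
\[
\int v(\p)\,\rho_K(\p)\,\E_{\PP_K^{\p}}N_u\,d\p
=\int v(\p)\int u(\s)\rho_K(\s\p)\,d\s\,d\p .
\]
Here $v$ is arbitrary, and countably many $u$ suffice to determine a locally finite
measure on $E^n$. So for almost every $\p$ with $\rho_K(\p)>0$ the correlation
functions of $\PP_K^{\p}$ are $\rho_K(\s\p)/\rho_K(\p)=\rho_{K^{\p}}(\s)$.
\end{proof}

\section{Multiplicative functionals and conditional measures}

In this section $K$ is self-adjoint and dominated, and $f$ is a test function on $E$.
For a function $F$ of a tuple, put
\[
\wt F(\s)=\sum_{k\ge0}\frac1{k!}\int_{E^k}F(\s\z)\Psi_f(\z)\,d\z .
\]
We apply this to $\rho_K$ and to $Q_K(x,y;\cdot)$. Take $D$ in \eqref{had} to contain
the support of $f$. Since $\sum_k(2n+2k+2)^{(n+k+1)/2}c^k/k!<\infty$ for every $c>0$,
all the integrals and series converge absolutely, $\wt\rho_K$ is locally integrable,
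and each kernel $\wt Q_K(\cdot,\cdot;\s)$ is self-adjoint and dominated.

\begin{lem}\label{lem-res}
If $\wt\rho_K(\emptyset)\ne0$, then $1+fK$ is invertible, the kernel $R$ of
$K(1+fK)^{-1}$ is self-adjoint and dominated, and
\[
\wt\rho_K(\s)=\wt\rho_K(\emptyset)\,\rho_R(\s).
\]
\end{lem}

\begin{proof}
Write \eqref{rec} for $Q_K(x,y;\s\z)$, integrate against $\Psi_f(\z)\,d\z/k!$, and
sum over $k$. The $k$ terms in which $s$ is an entry of $\z$ have equal integrals,
and $k/k!=1/(k-1)!$, so such terms contribute $-Kf\wt Q_K(\cdot,\cdot;\s)$ in total.
Moving them to the left, we get
\begin{equation}\label{fred}
\bigl((1+Kf)\wt Q_K\bigr)(x,y;\s)
=K(x,y)\,\wt\rho_K(\s)-\sum_{s\in\s}K(x,s)\,\wt Q_K(s,y;\s\setminus s).
\end{equation}
Define $R=\wt Q_K(\cdot,\cdot;\emptyset)/\wt\rho_K(\emptyset)$. The case
$\s=\emptyset$ of \eqref{fred} and its quaternion adjoint read
\begin{equation}\label{res}
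R+KfR=K=R+RfK .
\end{equation}
Hence $(1-Rf)(1+Kf)=1$ and $(1-Rf)K=R$. Applying $1-Rf$ to \eqref{fred} in the
variable $x$, we find that $(\wt\rho_K,\wt Q_K)$ solves \eqref{rec} for the kernel
$R$. It satisfies \eqref{diag} term by term, so \eqref{uniq} gives the formula for
$\wt\rho_K$.

By \eqref{res} again, $1-fR$ is a two-sided inverse of $1+fK$ on $L^2_c$, and
$K(1-fR)=R$. Finally, $fR=(1-fR\chi_D)fK$ for $D=\operatorname{supp}f$, and
$fR\chi_D$ is Hilbert--Schmidt. So if $fK$ is bounded on $L^2$, then $1-fR$ is
bounded too and inverts $1+fK$ there.
\end{proof}

The only probabilistic input is the usual inclusion--exclusion formula.

\begin{lem}\label{lem-ie}
Under $\PP_K$, for every $n\ge0$ and every test function $u$ on $E^n$,
\[
\E\sum_{\s\in X^{[n]}}u(\s)\Psi_{1+f}(X\setminus\s)=\int u(\s)\,\wt\rho_K(\s)\,d\s .
\]
\end{lem}

\begin{proof}
Substitute $\Psi_{1+f}(Y)=\sum_k\frac1{k!}\sum_{\z\in Y^{[k]}}\Psi_f(\z)$ and apply
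\eqref{corr} to each term. Fubini's theorem applies because the same computation with
$|u|$ and $|f|$ has a finite result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mult}]
Take $f=g-1$. Lemma~\ref{lem-ie}, applied to $u\Psi_g$, gives
$\E[\Psi_gN_u]=\int u\,\Psi_g\,\wt\rho_K\,d\s$, and in particular
$\wt\rho_K(\emptyset)=\E\Psi_g>0$. By Lemma~\ref{lem-res}, the operator $1+fK$ is
invertible and the normalised measure has correlation functions
$\Psi_g\rho_R=\rho_{\sqrt gR\sqrt g}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cond}]
Take $f=-\chi_B$. Let $u$ be a test function on $(E\setminus B)^n$ and $v$ a
symmetric test function on $B^m$, and set $v(X\cap B)=0$ unless $X\cap B$ has $m$
points. Suppose that $\s\p\in X^{[n+m]}$, with $\s$ outside $B$ and $\p$ inside. Then
$\Psi_{1+f}(X\setminus\s\p)$ equals $1$ if $\p$ is one of the $m!$ orderings of
$X\cap B$, and $0$ otherwise. Lemma~\ref{lem-ie} therefore gives
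\begin{equation}\label{jan}
\E\bigl[v(X\cap B)\,N_u(X\setminus B)\bigr]
=\frac1{m!}\int_{B^m}v(\p)\int u(\s)\,\wt\rho_K(\s\p)\,d\s\,d\p .
\end{equation}
For $n=0$ this says that the law of $X\cap B$ is given on $m$-point configurations by
the density $\wt\rho_K(\p)/m!$. Also $\wt\rho_K\le\rho_K$ almost everywhere, by
Lemma~\ref{lem-ie} and the bound $\Psi_{1+f}\le1$. So almost surely $\p=X\cap B$
satisfies
\[
\rho_K(\p)\ge\wt\rho_K(\p)>0 ,
\]
and $K^{\p}$ is defined. Now let $u$ in \eqref{jan} run through a countable
measure-determining family for each $n$. It follows that, almost surely,
$\PP_K(\cdot\,|X,B)$ has correlation functions $\wt\rho_K(\s\p)/\wt\rho_K(\p)$.

Applying \eqref{sylv} to each term of the series, and using the symmetry of $\rho_K$,
we obtain $\wt\rho_K(\s\p)=\rho_K(\p)\,\wt\rho_{K^{\p}}(\s)$. In particular
$\wt\rho_{K^{\p}}(\emptyset)\ne0$. By Lemma~\ref{lem-res} for the kernel $K^{\p}$,
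the operator $1-\chi_BK^{\p}$ is invertible and
\[
\frac{\wt\rho_K(\s\p)}{\wt\rho_K(\p)}
=\frac{\wt\rho_{K^{\p}}(\s)}{\wt\rho_{K^{\p}}(\emptyset)}=\rho_R(\s),
\qquad R=K^{\p}(1-\chi_BK^{\p})^{-1}.
\]
The restriction of $R$ to $E\setminus B$ is $K^{[X,B]}$.
\end{proof}

\begin{rmk}
For $n=0$, formula \eqref{jan} expresses the law of $X\cap B$ through $K$ for every
bounded $B$. A dominated kernel thus determines its process, so $\PP_{K^g}$ and
$\PP_{K^{[X,B]}}$ are unambiguous.
\end{rmk}

\appendix

\section{Quaternion determinants}\label{app-q}

Let $x^1,x^2$ denote the two copies of $x$ in $E\times\{1,2\}$. Since $K$ is
self-adjoint, the function $A(x^i,y^j)=(K(x,y)J)_{ij}$ is antisymmetric. Write
$[a_1,\dots,a_{2n}]=\Pf[A(a_k,a_l)]$. We use three textbook facts: this symbol is
alternating, its square is $\det[A(a_k,a_l)]$, and it has the row expansion
\[
[a_1,\dots,a_{2n}]
=\sum_{l=2}^{2n}(-1)^lA(a_1,a_l)\,[a_2,\dots,a_{l-1},a_{l+1},\dots,a_{2n}].
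\]
Inside the symbol, let $\s$ abbreviate $s_1^1,s_1^2,\dots,s_n^1,s_n^2$, so that
$\rho_K(\s)=[\s]$.

\begin{proof}[Proof of Lemma \ref{lem-Q}]
Define $Q_K=GJ^{-1}$, where $G(x,y;\s)_{ij}=[x^i,y^j,\s]$. As the symbol is
alternating, $G(x,y;\s)^t=-G(y,x;\s)$, $G(x,x;\s)=\rho_K(x\s)J$, and $G(x,y;\s)=0$
for $x\in\s$. These are self-adjointness, \eqref{diag} and the vanishing property.
Expansion along the first row gives
\[
[x^i,y^j,\s]=A(x^i,y^j)[\s]
+\sum_{s\in\s}\Bigl(A(x^i,s^1)[s^2,y^j,\s\setminus s]
-A(x^i,s^2)[s^1,y^j,\s\setminus s]\Bigr).
\]
The summand is the $(i,j)$ entry of $(K(x,s)J)\,J\,G(s,y;\s\setminus s)$. Since
$J^2=-1$, this is \eqref{rec}. For \eqref{had}, divide each row and each column of
the matrix defining $[x^i,y^j,\s]$ by the corresponding value of $w$. The result has
order $2n+2$ and entries of modulus at most $1$. By Hadamard's inequality its
determinant has modulus at most $(2n+2)^{n+1}$.
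\end{proof}

\begin{rmk}
Equation \eqref{rec} is the recursion by which Dyson \cite{Dyson72} defines the
determinant of an almost self-adjoint matrix. Thus $Q_K(x,y;\s)$ is the quaternion
determinant of the matrix of values of $K$ with rows $x\s$ and columns $y\s$.
\end{rmk}

\section{Locally trace-class kernels}\label{app-tr}

Here we check that the setting of \cite{BCQ} is a special case of ours.

\begin{lem}
Let $K$ be the kernel of a Pfaffian point process, and suppose that $\chi_DK\chi_D$
is trace-class for every bounded Borel set $D$. Then $K$ becomes dominated when it is
set to zero on a suitable symmetric $\mu^{\otimes2}$-null set disjoint from the
diagonal.
\end{lem}

\begin{proof}
Let $D$ be a ball. Each of the four entries of $K$ is trace-class on $L^2(D,\mu)$. It
therefore equals $\sum_l\phi_l(x)\psi_l(y)$ almost everywhere on $D^2$, where
$\sum_l(|\phi_l|^2+|\psi_l|^2)$ is integrable and may be taken finite everywhere. Let
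$w(x)^2$ be the sum of these four integrable functions and of
$1+|K(x,x)|=1+|\rho_K(x)|$. Then \eqref{dom} holds on the diagonal and, by the
Cauchy--Schwarz inequality, almost everywhere on $D^2$. The set where it fails is
symmetric because $|\overline a|=|a|$. Take the union of these sets over a sequence
of concentric balls with radii tending to infinity.
\end{proof}

This change affects neither the process nor the operator $K$. By Fubini's theorem it
also leaves the operator $K^{\p}$ unchanged, and its diagonal unchanged almost
everywhere, for almost every $\p$ with $\rho_K(\p)\neq0$. By \eqref{jan}, this covers
$\p=X\cap B$ almost surely.

Our diagonals also agree with the customary ones. If the diagonal of $K$ integrates
to its local traces, the same holds for $K^{\p}$ and for $R$. Indeed the corrections
in \eqref{schur} and \eqref{res} are, respectively, a finite sum of rank-one kernels
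and a product of two locally Hilbert--Schmidt kernels.

\begin{rmk}\label{rmk-unb}
We state invertibility on $L^2_c$ as well as on $L^2$ because $1-\chi_BK^{X\cap B}$
can be unbounded even under the hypotheses of \cite{BCQ}. Take $B=[0,1]$ and
$E=B\cup\{2,3,\dots\}$, with Lebesgue and counting measure. For $x,y\in B$ and
$n\ge2$, put $k(x,y)=1$, $k(x,n)=e^{2\pi inx}$ and $k(n,\cdot)=0$. The kernel
$K(x,y)=\operatorname{diag}(k(x,y),k(y,x))$ gives a bounded operator, locally of
finite rank, and $\PP_K$ consists of one uniform point $p\in B$. The first entry of
$K^{p}(x,n)$ is $e^{2\pi inx}-e^{2\pi inp}$, so $\chi_BK^{p}$ is unbounded for every
$p$.
\end{rmk}

\end{document}
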